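\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[left=3cm,top=2.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\To}{\mathbb T}
\newcommand{\R}{\mathbb R}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of volume preserving mean curvature flow]{A short proof of the stability of volume preserving mean curvature flow in the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10. Secondary 35K93, 35B35}
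\keywords{Volume preserving mean curvature flow, strictly stable sets, exponential convergence}

\begin{abstract}
We give a short proof of Niinikoski's theorem that in the flat torus \(\To^n\), \(n=3,4\), a volume preserving mean curvature flow which starts \(H^3\)-close to a strictly stable set of the same volume exists for all times and converges exponentially to a translate of that set. The proof rests on one differential inequality: in a Sobolev norm adapted to the second variation of perimeter, the distance from the flow to the family of translates decays exponentially. We obtain convergence in \(H^3\), and hence in \(W^{2,5}\), at every rate below the spectral gap.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Smooth sets \(E_t\) move by \emph{volume preserving mean curvature flow} (VMCF) when their boundaries have the outer normal velocity
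\[
V_t=\bar H_t-H_t .
\]
Here \(H_t\) denotes the mean curvature of \(\partial E_t\) and \(\bar H_t\) its mean value. The volume stays fixed under this motion and the perimeter does not increase. A smooth solution always exists for a short time, but it can lose embeddedness later \cite{MS}, so global existence requires an assumption on the initial set.

In \(\R^n\) convexity is enough, by the theorems of Gage \cite{Ga} and Huisken \cite{Hu}, and the flow then converges to a ball. Escher and Simonett \cite{ES} reached the same conclusion for sets \(C^{1,\alpha}\)-close to a ball by constructing a centre manifold. The flat torus \(\To^n=\R^n/\mathbb Z^n\) has many more stable equilibria, among them strips, cylinders and sets bounded by Schwarz surfaces \cite{Ro}. The natural class to study there is that of \emph{strictly stable} sets (Definition \ref{stable}), which Acerbi, Fusco and Morini \cite{AFM} showed to be local minimizers of perimeter at fixed volume. Niinikoski \cite{Ni} proved that for \(n=3,4\) they are also stable under the flow. The purpose of this paper is to give a short proof of his theorem, in the following slightly stronger form.

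\begin{thm*}[\textbf{Main result}]
\ \\
Let \(F\subset\To^n\), \(2\le n\le4\), be strictly stable. Suppose that \(|E_0|=|F|\) and that \(\partial E_0\) is the normal graph over \(\partial F\) of a smooth function \(\psi_0\) with sufficiently small \(H^3\)-norm. Then the VMCF from \(E_0\) exists for all times and converges exponentially in \(H^3\) to a translate \(F+p\), where \(|p|\le C\|\psi_0\|_{H^3(\partial F)}\).
\end{thm*}

\begin{rems*}
\ \\
The precise statement is Theorem \ref{main}. The convergence in \cite{Ni} is in \(W^{2,5}\), into which \(H^3\) embeds. Our rate can be any number below the first positive eigenvalue of the second variation.
\end{rems*}

The proof in \cite{Ni} follows the energy method of Acerbi, Fusco, Julin and Morini \cite{AFJM}. It differentiates two curvature integrals along the flow. It needs Sobolev inequalities and coercivity of the second variation uniformly on the moving surfaces, and it identifies the limit through compactness, elliptic regularity and the isolation of \(F\) among critical sets. De Gennaro, Diana, Kubin and Kubin \cite{DDKK} found another approach, which gives smooth convergence in every dimension for \(C^{1,1}\)-small data; see also \cite{DK2}. It combines the quantitative isoperimetric inequality of \cite{AFM}, the quantitative Alexandrov theorem of \cite{DK} and smoothing estimates of all orders. For \(n=3,4\), smallness in \(H^3\) does not imply smallness in \(C^{1,1}\).

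We work instead on the fixed surface \(\partial F\) and follow a single quantity, the distance from the height function \(\psi_t\) to the height functions of the translates of \(F\). Let \(w\) be the difference between \(\psi_t\) and the nearest of these. Then \(w\) is almost orthogonal to the infinitesimal translations because the distance is minimal, and almost orthogonal to the constants because the volumes agree. In all other directions the second variation is positive, so the distance decays exponentially. The nonlinear terms are controlled by the fact that \(H^2(\partial F)\) is an algebra. Apart from textbook facts on hypersurfaces, Sobolev spaces and the Laplacian, we quote only short time existence, which both earlier proofs also use.

The closest earlier argument is the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}, recently extended by Matioc and Walker \cite{MW}. From it we take the idea of writing the flow in quasilinear form and subtracting the equation of a nearby equilibrium. That principle asks for a description of all nearby equilibria, and its proof passes through a normal form and through maximal regularity or evolution operators. Using the distance as a Lyapunov function removes these steps. Minimizing over translations is itself a classical device, which goes back at least to the work of Benjamin \cite{Be} and Bona \cite{Bo} on solitary waves. Almost orthogonality of the kind we use appears in \cite{Fu} and \cite[Lemma 3.8]{AFM}, and norms defined by powers of the linearized operator are standard \cite{He}.

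%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\subsection*{Smooth sets}

Throughout, \(2\le n\le4\) and \(F\subset\To^n\) is a smooth open set. Its boundary \(\Sigma=\partial F\) need not be connected. We write \(\nu\) for the outer unit normal, \(B=\D_\tau\nu\) for the second fundamental form and \(H_F=\operatorname{tr}B\) for the mean curvature. The set \(F\) is \emph{critical} if \(H_F\) is constant. The operators \(\nabla\) and \(\Delta\) are those of \(\Sigma\), and integrals over \(\Sigma\) are taken with respect to \(\mathcal H^{n-1}\). For a function \(f\) on \(\Sigma\) we denote its mean value by \(\bar f\) and put \(\Pi f=f-\bar f\). The letter \(C\) stands for constants which depend only on \(F\) and, once it has been fixed, on the rate \(\sigma\).

Fix a tubular neighbourhood \(U=\{x+s\nu(x):x\in\Sigma,\ |s|<s_0\}\) in which the signed distance \(\bar d_F\) and the projection \(\pi\) onto \(\Sigma\) are smooth. For \(\psi\in C^\infty(\Sigma)\) with \(|\psi|<s_0\), let \(F_\psi\) be the smooth set which agrees with \(F\) outside \(U\) and is given by \(s<\psi(x)\) inside \(U\). Its boundary is the normal graph \(\{x+\psi(x)\nu(x):x\in\Sigma\}\), and
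\begin{equation}\label{volume}
|F_\psi|-|F|=\int_\Sigma\int_0^{\psi}\det(I+sB)\,\dd s .
\end{equation}

\subsection*{Sobolev spaces on hypersurfaces}

Function spaces are taken over \(\Sigma\) unless another surface is named. Since \(\dim\Sigma\le3\), the Sobolev embedding theorem \cite[Chapter 2]{Au} gives
\begin{equation}\label{embed}
H^2\subset L^\infty\qquad\text{and}\qquad H^3\subset C^{1,\frac14}\cap W^{2,6}.
\end{equation}
For \(k=2,3\) the space \(H^k\) is an algebra. Moreover, if \(a:\Sigma\times\R^m\to\R\) is smooth with bounded derivatives and \(\|u\|_{H^k},\|v\|_{H^k}\le1\), then
\begin{equation}\label{moser}
\|a(\cdot,u)\|_{H^k}\le C_a\qquad\text{and}\qquad
\|a(\cdot,u)-a(\cdot,v)\|_{H^k}\le C_a\|u-v\|_{H^k},
\end{equation}
where \(C_a\) depends only on \(\Sigma\), \(m\) and a bound for \(\|a\|_{C^{k+1}}\). For the product estimate and the first bound see \cite[Chapter 13, \S3]{Ta}. The second bound follows from these by the fundamental theorem of calculus. We apply \eqref{moser} only to small functions, so \(a\) need only be defined near \(\Sigma\times\{0\}\).

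\subsection*{Volume preserving mean curvature flow}

Whenever we write a flow as \(E_t=F_{\psi_t}\), it is understood that \(\psi_t(x)\) is smooth in \((x,t)\).

\begin{thm}[\textbf{Short time existence}]\label{short}
\ \\
Let \(F\) be a smooth set and \(0<\alpha<1\). There are \(\delta,T_0>0\) such that for every \(\psi_0\in C^\infty(\Sigma)\) with \(\|\psi_0\|_{C^{1,\alpha}}\le\delta\) there is a unique smooth VMCF starting from \(F_{\psi_0}\). It exists at least on \([0,T_0]\), and on this interval it has the form \(E_t=F_{\psi_t}\).
\end{thm}

This is the local existence part of \cite[Main Theorem]{ES}, and it involves no stability assumption. It is formulated there in \(\R^n\), but its proof concerns the equation for the height function on the compact manifold \(\Sigma\), which has the same form in \(\To^n\). For the torus see also \cite[Section 1.1]{DDKK}. The next lemma, proved in the Appendix, records what we need to know about that equation.

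\begin{lemma}[\textbf{Equation for the height function}]\label{equation}
\ \\
Let \(F\) be critical. To each \(\psi\in C^\infty(\Sigma)\) with sufficiently small \(H^3\)-norm one can assign a linear operator \(A_\psi\) on \(C^\infty(\Sigma)\) with the following properties.
\begin{itemize}
\item[(i)] A flow \(F_{\psi_t}\) given by such functions is a VMCF if and only if \(\partial_t\psi_t=-A_{\psi_t}\psi_t\).
\item[(ii)] \(A_0=\Pi L\), where \(L=-\Delta-|B|^2\) is the Jacobi operator.
\item[(iii)] \(\|(A_\psi-A_\eta)f\|_{H^j}\le C\|\psi-\eta\|_{H^3}\|f\|_{H^{j+2}}\) for \(j=0\) and \(j=2\).
\end{itemize}
\end{lemma}

\subsection*{Translates}

For small \(p\in\R^n\) we have \(F+p=F_{g_p}\), where \(g_p(x)\) is the small solution of
\[
\bar d_F\big(x+g_p(x)\nu(x)-p\big)=0 .
\]
By the implicit function theorem \(g_p(x)\) is smooth in \((x,p)\). If \(\partial_q\) denotes the derivative with respect to \(p\) in the direction \(q\), then \(g_0=0\) and \(\partial_qg_p|_{p=0}=\langle\nu,q\rangle\). Hence
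\begin{equation}\label{tangent}
\|\partial_qg_p-\langle\nu,q\rangle\|_{H^4}\le C|p||q| .
\end{equation}
Let \(T(\Sigma)=\{\langle\nu,q\rangle:q\in\R^n\}\) be the space of infinitesimal translations, and let \(X\subset\R^n\) be the linear span of the normals \(\nu(x)\), \(x\in\Sigma\). The map \(q\mapsto\langle\nu,q\rangle\) is an isomorphism from \(X\) onto \(T(\Sigma)\). Integrating \eqref{tangent} along segments, we can therefore fix a small ball \(X_r=\{p\in X:|p|\le r\}\) such that
\begin{equation}\label{bilip}
|p-p'|\le C\|g_p-g_{p'}\|_{L^2}\quad\text{and}\quad
\|g_p-g_{p'}\|_{H^4}\le C|p-p'|\qquad\text{for }p,p'\in X_r .
\end{equation}

At the very end we shall view the flow as a graph over its limit. This is an application of the chain rule, which we also carry out in the Appendix.

\begin{lemma}[\textbf{Change of reference surface}]\label{regraph}
\ \\
If \(\psi\in C^\infty(\Sigma)\) and \(\|\psi\|_{H^3}+|p|\) is sufficiently small, then \(F_\psi=(F+p)_\varphi\) for a smooth function \(\varphi\) on \(\partial(F+p)\), and
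\[
\|\varphi\|_{H^3(\partial(F+p))}\le C\|\psi-g_p\|_{H^3}.
\]
\end{lemma}

\subsection*{Strictly stable sets and adapted norms}

\begin{defi}[\textbf{Strictly stable set}]\label{stable}
\ \\
A smooth critical set \(F\) is strictly stable if
\[
\partial^2P(F)[f]=\int_\Sigma|\nabla f|^2-|B|^2f^2>0
\]
for every nonzero \(f\in H^1\) which has mean value zero and is \(L^2\)-orthogonal to \(T(\Sigma)\).
\end{defi}

From now on \(F\) is strictly stable. Consider the symmetric operator
\[
S=\Pi L\Pi,\qquad\text{that is,}\qquad Sf=-\Delta f-\Pi\big(|B|^2\,\Pi f\big).
\]
It differs from \(-\Delta\) by an operator which is bounded on every \(H^k\). Hence \(L^2\) has an orthonormal basis of smooth eigenfunctions of \(S\), with eigenvalues \(\lambda_i\to\infty\). The functions in \(T(\Sigma)\) have mean value zero by the divergence theorem, and \(L\) annihilates them because \(\Delta\nu=-|B|^2\nu\) on a hypersurface of constant mean curvature. Thus \(S\) vanishes on the orthogonal sum
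\[
N=\{\text{constants}\}\oplus T(\Sigma).
\]
For smooth nonzero \(f\perp N\) we have \(\int_\Sigma fSf=\partial^2P(F)[f]>0\). So \(\ker S=N\) and all other eigenvalues are positive. We call the least positive eigenvalue \(\lambda\) the \emph{spectral gap} of \(F\), and we denote the \(L^2\)-orthogonal projection onto \(N\) by \(P_N\).

For smooth \(f,h\) with coefficients \(f_i,h_i\) in the eigenbasis, and for integers \(k\ge0\), put
\[
\langle f,h\rangle_k=\int_\Sigma h\,(I+S)^kf=\sum_i(1+\lambda_i)^kf_ih_i,
\qquad \|f\|_k^2=\langle f,f\rangle_k .
\]
These norms increase with \(k\), and \(\|\cdot\|_k\) is equivalent to the \(H^k\)-norm. Indeed, this is trivial for \(k=0\), and for \(k=1\) it follows from \(\big|\|f\|_1^2-\|\nabla f\|_{L^2}^2\big|\le C\|f\|_0^2\). One passes from \(k\) to \(k+2\) by the identity \(\|f\|_{k+2}=\|(I+S)f\|_k\) and the elliptic estimate \(\|f\|_{H^{k+2}}\le C_k(\|\Delta f\|_{H^k}+\|f\|_{H^k})\). We use this equivalence for \(k\le4\) without further comment. The eigenfunction expansion shows that
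\begin{gather}
\label{pairing}
\langle f,Sf\rangle_3=\|f\|_4^2-\|f\|_3^2,\qquad
|\langle f,h\rangle_3|\le\|f\|_4\|h\|_2,\\
\label{gap}
\|f\|_4^2\ge(1+\lambda)\big(\|f\|_3^2-\|P_Nf\|_0^2\big),
\end{gather}
and that \(\langle f,h\rangle_3=\langle f,h\rangle_0\) whenever \(h\in N\).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\texorpdfstring{\(H^3\)}{H3}-monotonicity}

We measure the distance from \(F_\psi\) to the translates of \(F\) by
\[
d(\psi)=\min_{p\in X_r}\|\psi-g_p\|_3
\]
and call any minimizer \(p\) a \emph{nearest translation} for \(\psi\). We shall need neither its uniqueness nor its continuous dependence on \(\psi\). Taking \(p=0\) shows that \(d(\psi)\le\|\psi\|_3\). The aim of this section is the following a priori estimate.

\begin{thm}[\textbf{Decay of the distance to the translates}]\label{mono}
\ \\
Let \(0<\sigma<\lambda\). There are \(\epsilon_0>0\) and \(K\ge1\), depending only on \(F\) and \(\sigma\), with the following property. Let \(E_t=F_{\psi_t}\) be a VMCF on \([0,T[\), \(T\le\infty\), with \(|E_0|=|F|\) and \(\|\psi_t\|_3\le\epsilon_0\) for all \(t\). Let \(p_t\) be a nearest translation for \(\psi_t\). Then \(e^{\sigma t}d(\psi_t)\) is nonincreasing, and for \(0\le t\le s<T\)
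\begin{align}
\label{cauchy}
\|\psi_t-g_{p_s}\|_3+|p_t-p_s|&\le K\|\psi_0\|_3\,e^{-\sigma t},\\
\label{bounded}
\|\psi_t\|_3+|p_t|&\le K\|\psi_0\|_3 .
\end{align}
\end{thm}

We prepare the proof with two lemmas in which time plays no role. In both of them
\begin{equation}\label{setting}
\psi\in C^\infty(\Sigma),\qquad\|\psi\|_3\le\epsilon,\qquad|F_\psi|=|F|,\qquad w=\psi-g_p,
\end{equation}
where \(p\) is a nearest translation for \(\psi\). The constants \(C\) do not depend on \(\epsilon\).

\begin{lemma}[\textbf{Almost orthogonality}]\label{orth}
\ \\
If \(\epsilon\) is small enough, then \eqref{setting} implies
\[
|p|+\|g_p\|_4\le C\|\psi\|_3\qquad\text{and}\qquad
|\bar w|+\|P_Nw\|_0\le C\epsilon\|w\|_3 .
\]
\end{lemma}

\begin{proof}
Since \(\|w\|_3\le\|\psi\|_3\), we have \(\|g_p\|_3\le2\|\psi\|_3\), and the first estimate follows from \eqref{bilip}. In particular \(|p|<r\) if \(\epsilon\) is small.

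Write \(P_Nw=\bar w+h\), where \(h=\langle\nu,q\rangle\) with \(q\in X\), so that \(|q|\le C\|h\|_0\). The sets \(F_\psi\) and \(F_{g_p}\) have the same volume, and \(|\psi|,|g_p|\le C\epsilon\) on \(\Sigma\). Thus \eqref{volume} gives
\[
\Big|\int_\Sigma w\Big|=\Big|\int_\Sigma\int_{g_p}^{\psi}\big(1-\det(I+sB)\big)\,\dd s\Big|
\le C\epsilon\int_\Sigma|w| ,
\]
and so \(|\bar w|\le C\epsilon\|w\|_3\). Since \(p\) is an interior minimizer, \(\langle w,\partial_qg_p\rangle_3=0\). Hence by \eqref{tangent}
\[
\|h\|_0^2=\langle w,h\rangle_0=\langle w,h\rangle_3=\langle w,h-\partial_qg_p\rangle_3
\le C|p||q|\|w\|_3\le C\epsilon\|h\|_0\|w\|_3 ,
\]
and so \(\|h\|_0\le C\epsilon\|w\|_3\).
\end{proof}

\begin{lemma}[\textbf{Velocity estimates}]\label{key}
\ \\
Let \(0<\sigma<\lambda\). If \(\epsilon\) is small enough, depending on \(F\) and \(\sigma\), then \eqref{setting} implies
\[
\|A_\psi\psi\|_0\le C\|w\|_3\qquad\text{and}\qquad
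\langle w,A_\psi\psi\rangle_3\ge\sigma\|w\|_3^2 .
\]
\end{lemma}

\begin{proof}
Put \(g=g_p\). The set \(F_g=F+p\) is critical, so it is a stationary VMCF, and \(A_gg=0\) by Lemma \ref{equation}(i). By Lemma \ref{equation}(ii) we have \(A_0w=Sw+\bar w\,A_01\), where \(A_01=-\Pi(|B|^2)\) is a fixed smooth function. Therefore
\[
A_\psi\psi=Sw+R,\qquad\text{where}\qquad
R=(A_\psi-A_0)w+(A_\psi-A_g)g+\bar w\,A_01 .
\]
For \(j=0,2\), Lemma \ref{equation}(iii) and Lemma \ref{orth} yield
\[
\|R\|_j\le C\big(\|\psi\|_3\|w\|_{j+2}+\|w\|_3\|g\|_4+|\bar w|\big)
\le C\epsilon\big(\|w\|_{j+2}+\|w\|_3\big).
\]
The case \(j=0\) proves the first claim, because \(\|Sw\|_0\le\|w\|_2\le\|w\|_3\). The case \(j=2\) gives \(\|R\|_2\le C\epsilon\|w\|_4\). Using \eqref{pairing}, and then \eqref{gap} together with Lemma \ref{orth}, we find
\[
\langle w,A_\psi\psi\rangle_3\ge(1-C\epsilon)\|w\|_4^2-\|w\|_3^2
\ge\big[(1-C\epsilon)(1+\lambda)(1-C\epsilon^2)-1\big]\|w\|_3^2 .
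\]
The number in square brackets tends to \(\lambda>\sigma\) as \(\epsilon\to0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Let \(\epsilon_0\) be a value of \(\epsilon\) for which both lemmas hold. The flow preserves volume, so they apply to every \(\psi_t\).

\medskip\noindent\textbf{Step 1.}
The function \(t\mapsto d(\psi_t)^2\) is locally Lipschitz, since \(d\) is \(1\)-Lipschitz with respect to \(\|\cdot\|_3\). Let \(t>0\) be a time at which it is differentiable. We have \(d(\psi_s)^2\le\|\psi_s-g_{p_t}\|_3^2\) for all \(s\), with equality at \(s=t\), so the two sides have the same derivative at \(s=t\). By Lemma \ref{key},
\[
\frac{\dd}{\dd t}\,d(\psi_t)^2=-2\langle\psi_t-g_{p_t},A_{\psi_t}\psi_t\rangle_3\le-2\sigma\,d(\psi_t)^2 .
\]
Hence \(e^{\sigma t}d(\psi_t)\) is nonincreasing, and in particular \(d(\psi_t)\le\|\psi_0\|_3e^{-\sigma t}\).

\medskip\noindent\textbf{Step 2.}
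Lemma \ref{key} also gives \(\|\partial_t\psi_t\|_0\le Cd(\psi_t)\). For \(t\le s\), \eqref{bilip} and Step 1 then imply
\[
|p_t-p_s|\le C\|g_{p_t}-g_{p_s}\|_0
\le C\Big(d(\psi_t)+\int_t^s\|\partial_\tau\psi_\tau\|_0\,\dd\tau+d(\psi_s)\Big)
\le C\|\psi_0\|_3e^{-\sigma t}.
\]
Since \(\|\psi_t-g_{p_s}\|_3\le d(\psi_t)+C|p_t-p_s|\), this proves \eqref{cauchy}. Finally, \(|p_0|\le C\|\psi_0\|_3\) by Lemma \ref{orth}. Thus \(|p_t|\le|p_0|+|p_0-p_t|\le C\|\psi_0\|_3\), and \eqref{bounded} follows from \(\|\psi_t\|_3\le d(\psi_t)+C|p_t|\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The main result}

We can now state and prove the theorem of the Introduction in full.

\begin{thm}[\textbf{Main Theorem}]\label{main}
\ \\
Let \(F\subset\To^n\), \(2\le n\le4\), be a strictly stable set with spectral gap \(\lambda\), and let \(0<\sigma<\lambda\). There are \(\delta_0>0\) and \(C>0\), depending only on \(F\) and \(\sigma\), with the following property. Suppose that \(E_0=F_{\psi_0}\), where \(\psi_0\in C^\infty(\partial F)\), \(\|\psi_0\|_{H^3(\partial F)}\le\delta_0\) and \(|E_0|=|F|\). Then:
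\begin{itemize}
\item[(i)] The VMCF \((E_t)_t\) starting from \(E_0\) exists for all \(t\ge0\).
\item[(ii)] There is \(p\in\R^n\) such that for every \(t\ge0\) we have \(E_t=(F+p)_{\varphi_t}\) with \(\varphi_t\in C^\infty(\partial(F+p))\) and
\[
\|\varphi_t\|_{W^{2,5}(\partial(F+p))}+\|\varphi_t\|_{H^3(\partial(F+p))}
\le C\|\psi_0\|_{H^3(\partial F)}\,e^{-\sigma t}.
\]
\item[(iii)] \(|p|\le C\|\psi_0\|_{H^3(\partial F)}\).
\end{itemize}
\end{thm}

\begin{rem}
\ \\
With \(\sigma=\lambda/2\) all constants depend on \(F\) alone. Both \(p\) and the factor in front of the exponential tend to zero with \(\|\psi_0\|_{H^3(\partial F)}\), so we recover every assertion of \cite[Theorem 4.1]{Ni}. By Sobolev embedding, \(W^{2,5}\) may be replaced with \(W^{2,6}\), and for \(n\le3\) with any \(W^{2,q}\), \(q<\infty\), the constant then depending also on \(q\).
\end{rem}

\begin{proof}[Proof of the Main Theorem]
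Take \(\epsilon_0\) and \(K\) from Theorem \ref{mono}. Fix \(0<\epsilon\le\epsilon_0\) so small that Lemma \ref{regraph} applies whenever \(\|\psi\|_3,|p|\le\epsilon\), and that Theorem \ref{short} with \(\alpha=\frac14\) applies to all smooth initial data with \(\|\psi\|_3\le\epsilon\). The latter is possible by \eqref{embed}. Choose \(\delta_0\) so that \(\|\psi_0\|_{H^3}\le\delta_0\) implies \(K\|\psi_0\|_3\le\epsilon/2\).

\medskip\noindent\textbf{Step 1.} \emph{Global existence.}
Let \(T\) be the supremum of the times \(\tau\) such that on \([0,\tau]\) the flow exists and has the form \(E_t=F_{\psi_t}\) with \(\|\psi_t\|_3\le\epsilon\). Then \(T>0\) by Theorem \ref{short} and continuity, and \eqref{bounded} improves the bound to \(\|\psi_t\|_3\le\epsilon/2\) on \([0,T[\). Suppose that \(T<\infty\), and apply Theorem \ref{short} at a time \(t_0\in[0,T[\) with \(T-t_0<T_0\). By uniqueness this extends \(\psi_t\) smoothly past \(T\). By continuity the bound \(\|\psi_t\|_3\le\epsilon\) also holds a little beyond \(T\), which contradicts the definition of \(T\). Hence \(T=\infty\), and (i) holds.

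\medskip\noindent\textbf{Step 2.} \emph{Convergence.}
Theorem \ref{mono} now applies on \([0,\infty[\). By \eqref{cauchy} the limit \(p=\lim_{s\to\infty}p_s\) exists. By \eqref{bounded} it satisfies \(|p|\le K\|\psi_0\|_3\le\epsilon\), which proves (iii). Letting \(s\to\infty\) in \eqref{cauchy} gives
\[
\|\psi_t-g_p\|_3\le K\|\psi_0\|_3\,e^{-\sigma t}\qquad\text{for all }t\ge0 .
\]
Lemma \ref{regraph} and the embedding \eqref{embed} turn this into (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix}

It remains to prove the two lemmas on normal graphs from Section 2. Neither uses stability.

\subsection*{The equation for the height function}

\begin{proof}[Proof of Lemma \ref{equation}]
By \eqref{embed}, \(\psi\) is small in \(C^1\). Parametrize \(\partial F_\psi\) by \(\Phi(x)=x+\psi(x)\nu(x)\). For a tangent vector \(e\) of \(\Sigma\) we have \(\D\Phi\,e=(I+\psi B)e+\langle\nabla\psi,e\rangle\nu\). Hence the outer normal at \(\Phi(x)\) and the Jacobian of \(\Phi\) are
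\[
\nu_\psi=\frac{\nu-\xi}{W},\qquad J=W\det(I+\psi B),\qquad\text{where}\quad
\xi=(I+\psi B)^{-1}\nabla\psi,\quad W=\sqrt{1+|\xi|^2}.
\]
These quantities and the metric \(\gamma_{ij}=\langle\partial_i\Phi,\partial_j\Phi\rangle\) are smooth functions of \((x,\psi,\nabla\psi)\). The mean curvature at \(\Phi(x)\) is \(H_\psi=-\gamma^{ij}\langle\partial_i\partial_j\Phi,\nu_\psi\rangle\), which is affine in \(\nabla^2\psi\). Thus
\[
H_\psi-H_F=\langle a,\nabla^2\psi\rangle+h
\]
with smooth functions \(a\) and \(h\) of \((x,\psi,\nabla\psi)\). Taking \(\psi=0\) shows that \(h(x,0,0)=0\). By Taylor's formula \(h=\langle b,\nabla\psi\rangle+c\psi\), where \(b\) and \(c\) are again smooth functions of \((x,\psi,\nabla\psi)\). We have shown that
\[
H_\psi-H_F=L_\psi\psi,\qquad\text{where}\qquad
L_\psi f=\langle a,\nabla^2f\rangle+\langle b,\nabla f\rangle+cf .
\]
Now define
\[
A_\psi f=W\Big(L_\psi f-\frac{\int_\Sigma J\,L_\psi f}{\int_\Sigma J}\Big).
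\]
Since \(H_F\) is constant, \(A_\psi\psi/W\) equals \(H_\psi\) minus the average of the mean curvature over \(\partial F_\psi\). The normal velocity of a flow \(F_{\psi_t}\) is \(\langle\nu,\nu_{\psi_t}\rangle\,\partial_t\psi_t=\partial_t\psi_t/W\). This proves (i).

Differentiating \(H_{sf}-H_F=sL_{sf}f\) at \(s=0\) gives \(L_0f=\partial_sH_{sf}|_{s=0}\). This equals \(-\Delta f-|B|^2f\) by the classical formula for the variation of mean curvature \cite[Theorem 3.2]{HP}. As \(W=J=1\) for \(\psi=0\), we obtain (ii).

Finally, apply \eqref{moser} with \(k=2\) to \(u=(\psi,\nabla\psi)\), regarded as a map into \(\R^{1+n}\). It shows that \(a\), \(b\), \(c\), \(W\) and \(J\) are bounded Lipschitz maps from a small ball of \(H^3\) into \(H^2\). The same holds for \(J/\int_\Sigma J\), because \(J\) is close to \(1\). Multiplication is continuous from \(H^2\times H^j\) to \(H^j\) for \(j=0,2\), and (iii) follows.
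\end{proof}

\subsection*{Change of reference surface}

\begin{proof}[Proof of Lemma \ref{regraph}]
After a translation, our task is to write \(F_\psi-p\) as \(F_\varphi\). Its boundary is parametrized by \(y(x)=x+\psi(x)\nu(x)-p\). Put \(\theta=\pi\circ y\) and \(\rho=\bar d_F\circ y\), so that \(y=\theta+\rho\,(\nu\circ\theta)\). By \eqref{embed} the map \(\theta:\Sigma\to\Sigma\) is \(C^1\)-close to the identity. It is therefore a diffeomorphism, and \(\D\theta\) and its inverse are uniformly bounded. Since \(F_\psi-p\) agrees with \(F\) outside \(U\), it follows that \(F_\psi-p=F_\varphi\) with \(\varphi=\rho\circ\theta^{-1}\).

The function \(a_p(x,s)=\bar d_F(x+s\nu(x)-p)\) is smooth, with bounds independent of \(p\), and \(a_p(\cdot,g_p)=0\). Hence \eqref{moser} gives
\[
\|\rho\|_{H^3}=\|a_p(\cdot,\psi)-a_p(\cdot,g_p)\|_{H^3}\le C\|\psi-g_p\|_{H^3}.
\]
Work now in a fixed finite atlas of \(\Sigma\). As \(\theta(x)\) is a smooth function of \((x,\psi(x),p)\), the map \(\theta\) is bounded in \(H^3\), and hence in \(W^{2,4}\). Differentiating \(\varphi\circ\theta=\rho\) and solving each time for the highest derivative of \(\varphi\), we get
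\begin{align*}
|\D\varphi|\circ\theta&\le C|\D\rho|,\\
|\D^2\varphi|\circ\theta&\le C\big(|\D^2\rho|+|\D\rho||\D^2\theta|\big),\\
|\D^3\varphi|\circ\theta&\le C\big(|\D^3\rho|+(|\D^2\varphi|\circ\theta)|\D^2\theta|+|\D\rho||\D^3\theta|\big).
\end{align*}
By \eqref{embed} and H\"older's inequality the right-hand sides, taken in this order, are bounded by \(C\|\rho\|_{H^3}\) in \(L^\infty\), in \(L^4\) and in \(L^2\). A change of variables yields \(\|\varphi\|_{H^3}\le C\|\rho\|_{H^3}\), which completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
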